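\documentclass[letterpaper,11pt]{article}
\usepackage{jheppub}
\usepackage{amssymb,amsmath}

\newcommand{\w}{\bar{w}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\text{tr}}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left\langle#1\right|}

\title{Time dependence of reflected entropy in rational conformal field theories beyond the quasi-particle picture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We calculate the reflected entropy of two regions, each consisting of any number of intervals, after a global quench in a unitary rational conformal field theory. At large temperature we determine both the extensive term and the constant term. The first agrees with the mutual information, but the second does not. The difference is $\frac{c}{3}\log 2$ for each beam of quasi-particle pairs shared by the regions, plus a topological term which we express through the fusion spaces of the chiral algebra. The topological term is positive precisely when the theory has a non-Abelian primary and the beams form a cycle of length at least four. Three intervals suffice for this, and the term can then be arbitrarily large at bounded central charge. For a quench from a Cardy state, we find that the difference also depends on the initial state through the modular $S$-matrix.}

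\begin{document}
\maketitle

\section{Introduction}
\label{intro}

A global quench is one of the few far-from-equilibrium processes that can be followed analytically in an interacting theory. Two models of it are in common use for $(1+1)$-dimensional conformal field theories (CFTs). The first \cite{calabrese-cardy} starts from a smeared conformal boundary state,
\begin{align}
\ket{\Psi(t)} \, \propto \, e^{-(it+\beta/4)H}\ket{b} \, . \label{eq-bdy}
\end{align}
The second, the thermal double model \cite{hartman-maldacena}, starts from a thermofield double state and evolves both copies of the CFT forwards,
\begin{align}
\ket{\Psi_\beta(t)} \, \propto \, \sum_k e^{-(2it+\beta/2)E_k}\ket{k}_1\otimes\ket{k^*}_2 \, . \label{eq-tfd}
\end{align}
In both models one studies the scaling limit, in which all times and lengths are much larger than $\beta$.

For rational CFTs, entanglement in this limit is described by pairs of quasi-particles that are created everywhere at $t=0$ and separate at the speed of light \cite{calabrese-cardy,hartman-2}. Consider two regions $A$ and $B$. The pairs with one member in $A$ and the other in $B$ at time $t$ originate from finitely many intervals of the initial slice. We call these intervals \textit{beams}. If $E$ is their number and $\Lambda$ their total length, the quasi-particle prediction for the mutual information is
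\begin{align}
I(A|B) \, \approx \, s_{eq}\,\Lambda \, , \qquad\qquad s_{eq} \, \equiv \, \frac{\pi c}{3\beta} \, .
\end{align}

A finer probe of the state is the reflected entropy \cite{faulkner}. One regards $\sqrt{\rho_{AB}}$ as a pure state on $AA'BB'$, and defines $S_R(A|B)$ as the entanglement entropy of $AA'$. The difference
\begin{align}
\Delta(A|B) \, \equiv \, S_R(A|B) - I(A|B) \, \ge \, 0
\end{align}
is called the Markov gap \cite{hayden}. It vanishes for states built from bipartite and GHZ-type entanglement, so a non-zero value signals tripartite entanglement of another kind \cite{akers-rath,zou}.

It was shown in \cite{moosa} that $S_R=I$ at order $1/\beta$ for two equal intervals in the thermal double model of a rational CFT. The same equality was obtained for other quench protocols in \cite{kkr}. These calculations keep only the kinematic part of the twist correlator. Later work has studied holographic theories \cite{jiang} and free lattice models whose quasi-particles come in multiplets \cite{berthiere,gaudin}, where the gap can be extensive. For rational CFTs, it has remained open whether the gap actually vanishes and, if not, what it measures.

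Our goal in this paper is to answer this question for every unitary rational CFT and any number of intervals. Let $d_a$ be the quantum dimensions of the primaries, and let $\D^2=\sum_a d_a^2$. We will associate with the beams a collection of connected planar bipartite graphs $G$. Their edges are the beams, and their vertices are pieces of $A$ and $B$. In the thermal double model, away from windows of width $\sim\beta$ around finitely many times, we find
\begin{align}
I(A|B) \, &= \, s_{eq}\,\Lambda \, - \, \sum_G (v_G-f_G)\log\D \, , \label{eq-res-mi}\\
S_R(A|B) \, &= \, I(A|B) \, + \, \frac{c}{3}\,E\log 2 \, + \, \sum_G \Delta_{\text{top}}(G) \, , \label{eq-res-sr}
\end{align}
up to terms that vanish in the scaling limit. Here $v_G$ and $f_G$ are the numbers of vertices and faces of $G$, and $\Delta_{\text{top}}$ is the finite sum in Eq.~\eqref{eq-top}. We show that $\Delta_{\text{top}}(G)\ge0$. We also show that it is strictly positive if and only if some $d_a>1$ and $G$ has a simple cycle with at least four edges.

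Thus the equality of \cite{moosa,kkr} extends to all regions at order $1/\beta$, but it fails at the next order whenever the regions share quasi-particles. For the two intervals of \cite{moosa} the gap is then $\frac{2c}{3}\log2$. For three intervals there is a range of times in which
\begin{align}
\Delta(A|B) \, = \, \frac{4c}{3}\log 2 \, + \, \sum_a \frac{d_a^2}{\D^2}\log d_a^2 \, . \label{eq-res-three}
\end{align}
This distinguishes theories that have the same $c$ and $\D$, which Eq.~\eqref{eq-res-mi} cannot do.

Several of our ingredients are known. The constant $\frac{c}{3}\log2$ comes from an OPE coefficient computed in \cite{faulkner}. It has appeared in critical ground states \cite{zou}, in holography \cite{hayden}, and in chiral topological liquids \cite{siva,liu-1,liu-2}. The idea that a Lorentzian limit of a rational correlator picks out the vacuum element of a crossing matrix was used for local quenches in \cite{he}, and for second Renyi entropies in \cite{hartman-2,nie}. We evaluate the corresponding element by the surgery method of \cite{witten,dong}; see \cite{delzotto} for its relation to general multipartite invariants. For topological phases, the topological part of the Markov gap was found to vanish in the ground-state tripartitions of \cite{siva,bclc,sohal}, and to be non-zero when three non-Abelian anyons are inserted \cite{sohal}. To our knowledge the term $\Delta_{\text{top}}$, which requires no insertions, is new.

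We work with the replica trick, as do \cite{moosa,kkr}. For integer replica numbers we derive the answer with an exponentially small error. We then continue it analytically to obtain Eqs.~\eqref{eq-res-mi} and \eqref{eq-res-sr}. As is usual, we assume and do not prove that this continuation commutes with the scaling limit.

We proceed as follows. Sec.~(\ref{sec-review}) collects the facts that we need about the replica trick and about rational CFTs. Sec.~(\ref{sec-main}) contains the calculation for the thermal double model and two examples. In Sec.~(\ref{sec-bdy}) we adapt it to the boundary state model, and we close with a discussion in Sec.~(\ref{sec-disc}).

\section{Reflected entropy in rational CFTs} \label{sec-review}

This section is a review. Sec.~(\ref{sec-replica}) describes the replica trick, and Sec.~(\ref{sec-tqft}) describes the three-dimensional formulation of rational CFTs.

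\subsection{Replica trick in $(1+1)$-dimensions} \label{sec-replica}

For integer $n$ and even $m$, one defines \cite{faulkner}
\begin{align}
Z_{n,m} \, = \, \tr_{AA'}\left(\tr_{BB'}\big|\rho_{AB}^{m/2}\big\rangle\big\langle\rho_{AB}^{m/2}\big|\right)^n \, , \qquad S_R^{(n,m)} \, = \, \frac{1}{1-n}\log\frac{Z_{n,m}}{(Z_{1,m})^n} \, . \label{eq-replica}
\end{align}
The reflected entropy is the limit $n\to1$, $m\to1$.

Let $C$ be the complement of $A\cup B$. Then $Z_{n,m}$ is a path integral over $mn$ sheets, glued across each region $X$ by a permutation $g_X$, with $g_C=1$. Each of $g_A$ and $g_B$ consists of $n$ cycles of length $m$. The product $g_A^{-1}g_B$ has two cycles of length $n$ and fixes the other sheets. The twist operators for $g_A$, $g_B$ and $g_A^{-1}g_B$ therefore have chiral weights $nh_m$, $nh_m$ and $2h_n$, where
\begin{align}
h_k \, = \, \frac{c}{24}\left(k-\frac1k\right) \, .
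\end{align}
With unit two-point functions, the OPE coefficient of these three operators is \cite{faulkner}
\begin{align}
C_{n,m} \, = \, (2m)^{-4h_n} \, . \label{eq-ope}
\end{align}
The surface that computes this three-point function is connected and has Euler number $2mn-2n(m-1)-2(n-1)=2$. Hence, it is a sphere.

\subsection{Three-dimensional description of rational CFTs} \label{sec-tqft}

We consider a unitary rational CFT which is diagonal with respect to its chiral algebra\footnote{Any rational CFT with $c=\bar c$ is diagonal with respect to its maximal chiral algebras, up to a relabeling of the antiholomorphic primaries \cite{ms-nat}. The relabeling does not affect the vacuum blocks used in Sec.~(\ref{sec-main}).}. The vacuum is labeled by $0$, and $d_a=S_{0a}/S_{00}$. Such a CFT determines a unitary three-dimensional topological theory, whose partition function we denote by $\tau$. We use three standard properties \cite{witten,ms,turaev}.

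\begin{itemize}
\item[(a)] The conformal blocks on a closed surface $\Sigma$ form a vector $F$ in the Hilbert space that the topological theory assigns to $\Sigma$. This vector is holomorphic in the moduli, and the CFT partition function is $\langle F|F\rangle$. Suppose that a set of circles cuts $\Sigma$ into spheres with holes. Then the Hilbert space is an orthogonal sum over the primaries on these circles. The summand with all labels $0$ is spanned by the state $\ket{Y}$ of the handlebody $Y$ in which the circles bound discs. When the circles are pinched, the components of $F$ in the other summands are suppressed by the sewing parameters raised to the weights of their labels.

\item[(b)] A Wilson network $\mathcal N$ in $S^3$ has $\tau=\text{ev}(\mathcal N)/\D$, where $\text{ev}$ is $1$ for the empty network and $d_a$ for an unknot. Suppose that a manifold $M$ contains a two-sphere crossed by exactly two Wilson lines. Then $\tau(M)=0$ unless their labels are conjugate, say $a$ and $\bar a$, in which case
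\begin{align}
\tau(M) \, = \, \frac{\D}{d_a}\,\tau(M') \, . \label{eq-cut}
\end{align}
Here $M'$ is obtained by cutting along the sphere and capping both sides with balls that contain an unknotted line. The sphere need not separate $M$, and $a=0$ covers the case with no lines.

\item[(c)] Suppose that a handlebody is the thickening of a graph. A basis for its boundary states is obtained by putting a primary on each edge and a basis vector of the corresponding fusion space on each vertex.
\end{itemize}

The double of a genus $g$ handlebody becomes $S^3$ after $g$ cuts. Hence, Eq.~\eqref{eq-cut} gives
\begin{align}
\langle Y|Y\rangle \, = \, \D^{g-1} \, . \label{eq-norm}
\end{align}
The framing anomaly contributes only overall phases. We can ignore them because $Z_{n,m}$ is positive.

\section{Time dependence of reflected entropy in the thermal double model} \label{sec-main}

Let $A$ and $B$ be finite unions of bounded intervals with disjoint closures, and let $N$ be the total number of end points. The intervals may lie in either CFT, and need not be the same in the two copies. We write $\chi_i(x)\in\{A,B,C\}$ for the region that contains the point $x$ of CFT$_i$, and we call it the color of $x$.

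As in \cite{hartman-maldacena,hartman-2,moosa}, we map the thermal cylinder to the plane and continue to Lorentzian time. With $\kappa=2\pi/\beta$, and after a rotation of the plane, the twist operator at $x$ is located at
\begin{align}
\text{CFT}_1: \ \ (w,\w) = \big(e^{\kappa(x-t)},\,e^{\kappa(x+t)}\big) \, , \qquad \text{CFT}_2: \ \ (w,\w) = \big(-e^{\kappa(x+t)},\,-e^{\kappa(x-t)}\big) \, . \label{eq-w}
\end{align}
At $t=0$ we have $w=\w$. As $t$ grows, the $w$'s and the $\w$'s slide along the real axis without changing their order. We absorb the Weyl factors, which factorize holomorphically, into $F$. Property (a) for the replica surface $\Sigma$ then gives
\begin{align}
Z_{n,m} \, = \, \big\langle F(\w)\big|F(w)\big\rangle \, . \label{eq-inner}
\end{align}
Our strategy is to find the lengths of these two vectors and the angle between them.

\subsection{Setup} \label{sec-setup}

Let $\delta$ be the smallest of the following numbers: $|x-x'|$ for distinct end points in the same CFT, and $\big||x-x'|-2t\big|$ for end points in different CFTs. The scaling limit is $\delta\gg\beta$. We write $\simeq$ for equality up to a relative error
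\begin{align}
O\left(e^{-\kappa\delta h_*/\max(m,n)}\right) \label{eq-error}
\end{align}
at fixed $n$, $m$ and $N$. Here $h_*$ is the smaller of $1$ and the lowest non-zero weight of a primary.

The circle $|w|=e^{\kappa u}$ crosses the real axis at points of colors $\chi_1(u+t)$ and $\chi_2(u-t)$. These are the locations of the two members of a quasi-particle pair created at $u$. For $\w$, the sign of $t$ is reversed. The beams are the connected components of the two sets
\begin{align}
\Omega_\pm \, = \, \Big\{u \, : \, \{\chi_1(u\pm t),\chi_2(u\mp t)\}=\{A,B\}\Big\} \, .
\end{align}
If $\Omega_\pm$ has $E_\pm$ components, then $E=E_++E_-$ and $\Lambda=|\Omega_+|+|\Omega_-|$.

We record this information on a \textit{colored sphere}. Take two infinite strips, labeled $\pm$, with $u$ as the long coordinate. Give the upper half of the strip $\pm$ the color $\chi_1(u\pm t)$, and its lower half the color $\chi_2(u\mp t)$. Glue the upper edges by matching the points of CFT$_1$ that they represent, and the lower edges by matching the points of CFT$_2$. Finally, add two poles of color $C$ at $u=\pm\infty$. Each interval of $A$ or $B$ becomes a disc, and two discs touch along the midline of a strip wherever their intervals share pairs.

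Let $\Gamma$ be the locus where the color changes. It is a trivalent graph, possibly with some components that are circles. Its vertices are the points where all three colors meet, which are the $2E$ ends of the beams. Its edges between $A$ and $B$ are the beams themselves.

\subsection{Lengths of the chiral vectors} \label{sec-length}

The number $\|F(w)\|^2$ is the Euclidean correlator with $\w$ set equal to $w$. Order its twist operators by their radii $|w_j|=e^{\kappa u_j}$, so that $u_{j+1}-u_j\ge\delta$. The states on a circle between two consecutive operators belong to a twisted sector. This sector has a unique ground state, whose weight is
\begin{align}
h_+(u) \, = \, \begin{cases} \, 0 &\text{if the two colors on the circle are equal} \, ,\\ \, nh_m &\text{if exactly one of them is $C$} \, ,\\ \, 2h_n &\text{if they are $A$ and $B$} \, . \end{cases}
\end{align}
Excited states lie higher by at least $h_*/\max(m,n)$, so we may keep only the ground states.

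Let $h^{(j)}$ be the value of $h_+$ just above $u_j$, with $h^{(0)}=h^{(N)}=0$. The $j$-th operator has the matrix element $C_j|w_j|^{2(h^{(j)}-h^{(j-1)}-nh_m)}$, and the map from the cylinder supplies a factor $(\kappa|w_j|)^{2nh_m}$. At the end of a beam, $C_j=C_{n,m}$. Elsewhere one of the two neighboring sectors is untwisted, and $C_j=1$. Multiplying these factors and summing the exponent by parts, we get
\begin{align}
\|F(w)\|^2 \, \simeq \, \kappa^{2Nnh_m}\,(C_{n,m})^{2E_+}\,\exp\left(-2\kappa\int h_+(u)\,du\right) \, .
\end{align}
The same formula holds for $\w$, with $+$ replaced by $-$. The terms proportional to $nh_m$ cancel in the ratio in Eq.~\eqref{eq-replica}. Using Eq.~\eqref{eq-ope}, we find
\begin{align}
\frac{\|F_{n,m}(w)\|\,\|F_{n,m}(\w)\|}{\big(\|F_{1,m}(w)\|\,\|F_{1,m}(\w)\|\big)^n} \, \simeq \, (2m)^{-4h_nE}\,e^{-2\kappa h_n\Lambda} \, . \label{eq-lengths}
\end{align}
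The exponential is the quasi-particle result.

\subsection{Angle between the chiral vectors} \label{sec-angle}

The circles between consecutive operators lift to circles on $\Sigma$, which are pinched in the scaling limit. Each piece between them covers a sphere with two or three branch points. By Sec.~(\ref{sec-replica}), every such piece is a union of spheres with holes. Property (a) therefore implies that $F(w)$ becomes parallel to a handlebody state $\ket{Y_+}$, up to the error in Eq.~\eqref{eq-error}. Similarly, $F(\w)$ becomes parallel to a state $\ket{Y_-}$.

To identify $Y_+$, regard the $w$-sphere as the boundary of a ball, the upper half-space. The vertical half-plane above the real axis is a strip in the coordinates $u=\kappa^{-1}\log(\text{radius})$ and the polar angle. We identify it with the colored strip $+$. Now take $mn$ copies of the ball, such that crossing the strip at a point of color $X$ permutes the copies by $g_X$. This is a cover of the ball branched along $\Gamma$, and its boundary is $\Sigma$.

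The hemisphere spanning one of our circles meets $\Gamma$ at most once, so it lifts to a union of discs. Between two consecutive hemispheres, $\Gamma$ is an unknotted arc or a tripod. That is, it is a cone over two or three boundary points. The cover of this region consists of cones over spheres, which are balls. Hence, the branched cover is a handlebody in which the pinched circles bound discs, and so it is $Y_+$.

The same construction with the strip $-$ gives $Y_-$. The continuation in $t$ identifies the boundaries of $Y_+$ and $Y_-$ by matching points with the same $x$. The two balls then form $S^3$, and the two strips form the colored sphere inside it. We conclude that
\begin{align}
\langle Y_-|Y_+\rangle \, = \, \tau(M_{n,m}) \, ,
\end{align}
where $M_{n,m}$ is the cover of $S^3$ in which crossing the colored sphere permutes the sheets by $g_X$. We will see that this number is non-zero, so it does give the leading term of Eq.~\eqref{eq-inner}. Using Eq.~\eqref{eq-norm}, we get
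\begin{align}
Z_{n,m} \, \simeq \, \|F(w)\|\,\|F(\w)\|\;\D^{1-g}\,\tau(M_{n,m}) \, . \label{eq-z}
\end{align}
The genus of $\Sigma$ satisfies $2-2g=n\,[2m-N(m-1)]$. Since this is proportional to $n$, the factor $\D^{1-g}$ cancels in Eq.~\eqref{eq-replica}. We are left with
\begin{align}
\frac{Z_{n,m}}{(Z_{1,m})^n} \, \simeq \, (2m)^{-4h_nE}\,e^{-2\kappa h_n\Lambda}\;\mathcal T_{n,m} \, , \qquad\qquad \mathcal T_{n,m} \, \equiv \, \frac{\tau(M_{n,m})}{\tau(M_{1,m})^n} \, . \label{eq-ratio}
\end{align}

The factor $\mathcal T_{n,m}$ is multiplicative over the components of $\Gamma$. Indeed, a curve that separates two sets of components extends to a two-sphere in $S^3$ which avoids $\Gamma$. This lifts to $mn$ spheres. Cutting along them produces the manifolds for the two sets separately, together with a factor $\D^{mn}$ that cancels in the ratio. For a component that is a circle, $M_{n,m}$ consists of $n$ copies of $S^3$, and so $\mathcal T_{n,m}=1$.

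The same steps give the ordinary Renyi entropy of a region $X$, for which there are $n$ sheets and two colors. The weight $h_\pm(u)$ is then $h_n$ when exactly one member of the pair is in $X$, and zero otherwise. The branch locus consists of the $\nu_X$ boundary circles of $X$ on the colored sphere. Each circle contributes $\tau(S^3)^{1-n}=\D^{n-1}$ to the normalized partition function. The remaining constants, including the one from $\D^{1-g}$, are fixed factors per end point, and they cancel in the Renyi mutual information. Since only the beams survive in the exponent, we obtain
\begin{align}
I^{(n)} \, = \, \frac{2\kappa h_n}{n-1}\,\Lambda \, - \, (\nu_A+\nu_B-\nu_{A\cup B})\log\D \, , \label{eq-mi-n}
\end{align}
up to exponentially small terms.

\subsection{Calculation of the topological factor} \label{sec-top}

It remains to compute $\mathcal T_{n,m}$ for a single component of $\Gamma$ that has vertices. We erase the other components, and in this subsection $E$ denotes the number of beams in the one that is kept. All faces of $\Gamma$ are now discs, and the faces of color $C$ have disjoint closures.

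We define the graph $G$ by putting a vertex in each face of color $A$ or $B$, and an edge across each beam. It is connected, planar and bipartite. The union $U$ of the faces of colors $A$ and $B$ is a thickening of $G$. The faces of $G$ are the discs of color $C$. If $G$ has $v=v_A+v_B$ vertices and $f$ faces, then
\begin{align}
v-E+f \, = \, 2 \, , \qquad\qquad \nu_A+\nu_B-\nu_{A\cup B} \, = \, v-f \, . \label{eq-euler}
\end{align}

The colored sphere divides $S^3$ into two balls, which play the roles of a ket and a bra. Gluing them along $C$ gives a manifold $W$, which plays the role of $\rho_{AB}$. By the definition of $g_A$ and $g_B$, the manifold $M_{n,m}$ is assembled from $2n$ copies of `$\rho_{AB}^{m/2}$' exactly as in Eq.~\eqref{eq-replica}. Each copy is a chain of $m$ balls glued alternately along $C$ and $U$.

We first remove the dependence on $m$. Two consecutive balls glued along $U$ form $S^3$ with $f$ balls removed. Cut along spheres parallel to its $f$ boundaries. This splits off a copy of $S^3$ and shortens the chain by two balls, at the cost of a factor $\D^{f}\tau(S^3)=\D^{f-1}$. Therefore,
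\begin{align}
\tau(M_{n,m}) \, = \, \D^{n(m-2)(f-1)}\,\tau(M_{n,2}) \, ,
\end{align}
and $\mathcal T_{n,m}=\mathcal T_{n,2}$. The same cut applied to $M_{1,2}$ gives
\begin{align}
\langle W|W\rangle \, = \, \tau(M_{1,2}) \, = \, \D^{f-2} \, . \label{eq-w-norm}
\end{align}

Next we expand $\ket{W}$ in a basis. The boundary of $W$ is the double of $U$. This is also the boundary of the handlebody $U\times[0,1]$, which is a thickening of $G$, so property (c) applies. Orient the edges from $A$ to $B$, and label them by primaries $\mathbf a=(a_e)$. For each vertex $p$, let
\begin{align}
V_p(\mathbf a) \, = \, \text{Hom}\Big(\mathbf 1,\bigotimes_{e\ni p}a_e\Big)
\end{align}
be the fusion space, with the inner product $\phi^\dagger\phi'$. We place orthonormal basis vectors $\phi_p$ at the vertices of color $A$, and their adjoints at the vertices of color $B$.

Consider the replica manifold with each of the $2n$ copies of $W$ replaced by such a network in $U\times[0,1]$. Every edge of $G$ pierces a transverse disc in each copy. The boundaries of these discs are the circles that separate $AA'$ from $BB'$. In the replica manifold, the $2n$ discs of a given edge share their boundary. They pair up into $n$ spheres on the $A$ side and $n$ spheres on the $B$ side, each crossed by two Wilson lines.

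We push these $2nE$ spheres apart and apply Eq.~\eqref{eq-cut} to all of them. The result vanishes unless all copies have the same labels $\mathbf a$. What remains is one $S^3$ containing an unknot for each edge, and $n$ copies of $S^3$ for each vertex $p$, each containing a diagram $\phi_p^\dagger\phi_p'$. The amplitude is therefore
\begin{align}
\D^{-nv}\,\prod_e\left(\frac{d_{a_e}}{\D}\right)^{1-2n}\times\,\prod\phi_p^\dagger\phi_p' \, . \label{eq-amp}
\end{align}
The last product pairs the vertices of color $A$ of the $k$-th ket with those of the $k$-th bra, and the vertices of color $B$ of the $k$-th bra with those of the next ket.

Setting $n=1$ shows that the networks become orthonormal after multiplication by $\D^{v/2}\prod_e(d_{a_e}/\D)^{1/2}$. In this orthonormal basis, the components of $\ket W/\|W\|$ form a matrix $\psi_{\mathbf a}$ for each labeling, with one index for $A$ and one for $B$. Eq.~\eqref{eq-amp} then gives the formula of \cite{dong},
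\begin{align}
\mathcal T_{n,2} \, = \, \sum_{\mathbf a}\,\prod_e\left(\frac{d_{a_e}}{\D}\right)^{1-n}\tr\big(\psi_{\mathbf a}^\dagger\psi_{\mathbf a}\big)^n \, . \label{eq-dong}
\end{align}

To find $\psi_{\mathbf a}$, note that $W$ and $U\times[0,1]$ glue to $S^3$, with $G$ lying on the equatorial sphere. We define a linear map by evaluating this planar network:
\begin{align}
T_{\mathbf a} \, : \, \bigotimes_{p\in A}V_p(\mathbf a)\,\to\,\bigotimes_{p\in B}V_p(\mathbf a) \, , \qquad \bra{\phi_B}T_{\mathbf a}\ket{\phi_A} \, = \, \text{ev}\big(G;\mathbf a,\phi_A,\phi_B^\dagger\big) \, . \label{eq-t}
\end{align}
Its entries can be computed by a finite sequence of $F$-moves. Using property (b) with Eqs.~\eqref{eq-euler} and \eqref{eq-w-norm}, we get, up to complex conjugation,
\begin{align}
\psi_{\mathbf a} \, = \, \frac{\D^{(v-E)/2}\prod_e\sqrt{d_{a_e}}}{\D\cdot\D^{(f-2)/2}}\;T_{\mathbf a} \, = \, \D^{1-f}\prod_e\sqrt{d_{a_e}}\;T_{\mathbf a} \, . \label{eq-psi}
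\end{align}
This is the string-net wave function of \cite{levin-wen} on the graph $G$. Inserting it in Eq.~\eqref{eq-dong} and using $E-2f+2=v-f$ yields
\begin{align}
\mathcal T_{n,m} \, = \, \D^{(n-1)(v-f)}\,\Theta_n(G) \, , \qquad \Theta_n(G) \, \equiv \, \D^{2-2f}\sum_{\mathbf a}\,\prod_e d_{a_e}\;\tr\big(T_{\mathbf a}^\dagger T_{\mathbf a}\big)^n \, . \label{eq-theta}
\end{align}
All terms are non-negative and the trivial labeling has $T_{\mathbf a}=1$. Hence $\tau(M_{n,m})\neq0$, as promised. Moreover, $\Theta_1=1$ because $\psi$ is normalized.

We now restore all the components of $\Gamma$ and combine Eqs.~\eqref{eq-ratio}, \eqref{eq-mi-n} and \eqref{eq-theta}. To summarize, for integer $n\ge2$ and even $m$, up to the error in Eq.~\eqref{eq-error},
\begin{align}
I^{(n)} \, &= \, \frac{n+1}{2n}\,s_{eq}\,\Lambda \, - \, \sum_G(v_G-f_G)\log\D \, ,\\
S_R^{(n,m)} \, &= \, I^{(n)} \, + \, \frac{n+1}{6n}\,c\,E\log(2m) \, + \, \sum_G\frac{\log\Theta_n(G)}{1-n} \, . \label{eq-final}
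\end{align}
This is our main result. Since $\Theta_n$ is a finite sum of exponentials in $n$ with $\Theta_1=1$, the right hand side is analytic at $n=m=1$, and the order of the two limits is immaterial. We obtain Eqs.~\eqref{eq-res-mi} and \eqref{eq-res-sr} with
\begin{align}
\Delta_{\text{top}}(G) \, = \, -\,\D^{2-2f}\sum_{\mathbf a}\,\prod_e d_{a_e}\;\tr\Big(T_{\mathbf a}^\dagger T_{\mathbf a}\log T_{\mathbf a}^\dagger T_{\mathbf a}\Big) \, . \label{eq-top}
\end{align}

\subsection{Properties of the topological term} \label{sec-prop}

Let $\lambda$ run over the non-zero eigenvalues of all the matrices $T_{\mathbf a}^\dagger T_{\mathbf a}$. Give each of them the weight $\D^{2-2f}\lambda\prod_e d_{a_e}$. These weights are probabilities because $\Theta_1=1$, and $\Delta_{\text{top}}$ is the average of $-\log\lambda$.

First, we show that $\lambda\le1$. Pull the vertices of color $A$ below the plane of $G$, and those of color $B$ above it. The edges then form a framed braid, which acts as a unitary operator $\mathcal U$ on $\text{Hom}(\mathbf 1,\bigotimes_e a_e)$. Placing the vertices of color $A$ side by side defines an isometry $\iota_A$ from $\bigotimes_{p\in A}V_p$ into this space, and similarly for $B$. Therefore,
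\begin{align}
T_{\mathbf a} \, = \, \iota_B^\dagger\,\mathcal U\,\iota_A \, . \label{eq-angles}
\end{align}
The $\lambda$'s are thus the squared cosines of the angles between two subspaces of a fusion space, and $\Delta_{\text{top}}\ge0$. Since $c$ can be small compared to the topological term, this is a non-trivial check of the continuation against the inequality $S_R\ge I$.

Next, we derive an upper bound. By Jensen's inequality,
\begin{align}
e^{\Delta_{\text{top}}} \, \le \, \D^{2-2f}\sum_{\mathbf a}\,\prod_e d_{a_e}\;\text{rank}\,T_{\mathbf a} \, \le \, \D^{2-2f}\sum_{\mathbf a}\,\prod_e d_{a_e}\prod_{p\in A}\dim V_p(\mathbf a) \, .
\end{align}
Each edge meets exactly one vertex of color $A$, so the last sum factorizes. By $\sum_cN_{ab}^cd_c=d_ad_b$, a vertex of degree $k$ contributes $\D^{2(k-1)}$. The right hand side is therefore $\D^{2-2f+2E-2v_A}=\D^{2(v_B-1)}$, where $E$ counts the edges of $G$. The same argument applies with $A$ and $B$ exchanged, and so
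\begin{align}
0 \, \le \, \Delta_{\text{top}}(G) \, \le \, 2\big(\min(v_A,v_B)-1\big)\log\D \, .
\end{align}
A connected graph has at most one more vertex than it has edges, and the total number of beams is at most $N$. Hence, the full Markov gap is at most $N(\frac c3\log2+\log\D)$, and $S_R=I$ at order $1/\beta$ for all regions.

Finally, we determine when $\Delta_{\text{top}}$ vanishes. This happens precisely when every $T_{\mathbf a}$ is a partial isometry. There are three possibilities.

\begin{itemize}
\item All $d_a=1$. Then every fusion space has dimension at most one, and Eq.~\eqref{eq-angles} is either a phase or zero. Hence, $\Delta_{\text{top}}=0$.

\item Some $d_a>1$, and $G$ has a simple cycle with $2r\ge4$ edges. Run a line $a$ around this cycle and label the other edges by $0$. Each vertex on the cycle carries a normalization $d_a^{-1/2}$, so
\begin{align}
|T_{\mathbf a}| \, = \, d_a^{\,1-r} \, . \label{eq-cycle}
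\end{align}
This lies strictly between $0$ and $1$. Hence, $\Delta_{\text{top}}>0$.

\item $G$ has no such cycle. Then it becomes a tree when parallel edges are merged. Let $q$ be a leaf of this tree and $p$ its neighbor. Passing to the adjoint if necessary, we may assume that $q$ has color $B$. Lift $q$ and its edges out of the plane. After a unitary braiding on $V_p$, these edges are consecutive at $p$. Let $V_p'$ be the fusion space of the other edges at $p$. Contracting with $q$ is then a map $Q:V_p\to V_q\otimes V_p'$, which is the adjoint of an isometry. We have $T=(1_{V_q}\otimes T')\,Q$, where $T'$ belongs to the graph with $q$ removed. Since $QQ^\dagger=1$, we get $TT^\dagger=1\otimes T'T'^\dagger$. By induction on the number of vertices, this is a projector. Hence, $\Delta_{\text{top}}=0$.
\end{itemize}
This establishes the criterion stated in Sec.~(\ref{intro}).

\subsection{Case $1$: Two intervals}

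Consider the setup of \cite{moosa}. In each CFT, $A$ and $B$ are intervals of size $L$ separated by a distance $\ell$. Outside the range $\ell<2t<2L+\ell$ there are no beams, and both $S_R$ and $I$ vanish. Inside it there is one beam in each strip, of length $L-|2t-L-\ell|$.

For $2t<L$, the two copies of each interval touch in both strips. The two beams then belong to one graph, which has two vertices joined by two edges, so $v-f=0$. For $2t>L$, there are two graphs. Each is a single edge, with $v-f=1$. In both cases $\Delta_{\text{top}}=0$. Therefore, for $\ell<2t<2L+\ell$,
\begin{align}
I(A|B) \, &= \, 2s_{eq}\big(L-|2t-L-\ell|\big) \, - \, 2\,\theta(2t-L)\log\D \, ,\\
S_R(A|B) \, &= \, I(A|B) \, + \, \frac{2c}{3}\log2 \, .
\end{align}
The first term in $I$ is the result of \cite{moosa}. For $2t<L$ the correlator is in a genuine OPE limit, and the constant agrees with the factor $(2m)^{-8h_n}$ that appears there before it is dropped. For $2t>L$ the two chiralities are in different channels. Both quantities then shift by $-2\log\D$, while their difference stays the same.

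\subsection{Case $2$: Three intervals} \label{sec-three}

Now take three consecutive intervals $J_1$, $J_2$, $J_3$ of size $L$, with gaps $\ell<L$, in each CFT. Let $A$ consist of the outer intervals and $B$ of the middle ones. We focus on the times
\begin{align}
L+2\ell \, < \, 2t \, < \, 2L+\ell \, . \label{eq-window}
\end{align}
In this range $J_i$ shares pairs with $J_k$ in the other CFT precisely when $i\ne k$. With a superscript for the CFT, the six discs on the colored sphere form a single ring:
\begin{align}
J_2^{(1)} \, - \, J_1^{(2)} \, - \, J_3^{(1)} \, - \, J_2^{(2)} \, - \, J_1^{(1)} \, - \, J_3^{(2)} \, - \, J_2^{(1)} \, .
\end{align}
Neighboring discs of color $A$ merge, so $G$ is a cycle with four edges. Each of the four beams has length $2L+\ell-2t$.

For a cycle with $2r$ edges, we have $f=2$, and the only allowed labelings are those of Eq.~\eqref{eq-cycle}. This gives
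\begin{align}
\Theta_n \, = \, \sum_a\frac{d_a^2}{\D^2}\;d_a^{\,-2(r-1)(n-1)} \, , \qquad\qquad \Delta_{\text{top}} \, = \, (r-1)\sum_a\frac{d_a^2}{\D^2}\log d_a^2 \, . \label{eq-ring}
\end{align}
We can check this without using the basis of Sec.~(\ref{sec-top}). Here $W$ is a disc times a circle, and the boundary of the disc is divided into $2r$ arcs of alternating colors. Gluing $2n$ such discs gives a surface with Euler number $2n-2rn+2r$, that is, of genus $\gamma=(r-1)(n-1)$. Hence, $M_{n,2}$ is this surface times a circle, and $\tau(M_{n,2})$ is the Verlinde number $\sum_aS_{0a}^{2-2\gamma}$ \cite{verlinde}. This agrees with Eqs.~\eqref{eq-theta} and \eqref{eq-ring}.

Setting $r=2$, we find that in the range in Eq.~\eqref{eq-window},
\begin{align}
I(A|B) \, = \, 4s_{eq}\,(2L+\ell-2t) \, - \, 2\log\D \, ,
\end{align}
and the Markov gap is given by Eq.~\eqref{eq-res-three}.

For the Ising model, the gap is $\left(\frac23+\frac12\right)\log2$. Two decoupled Ising models and the diagonal compact boson with sixteen primaries both have $c=1$ and $\D=4$. Their mutual informations therefore agree through the constant term for all regions, yet their reflected entropies differ here by $\log2$. For the $SU(2)_k$ model, the quantum dimensions are $\sin\frac{j\pi}{k+2}\big/\sin\frac{\pi}{k+2}$ with $j=1,\dots,k+1$, so that $\Delta_{\text{top}}=2\log k+O(1)$ at large $k$. Since $c<3$ for all $k$, the Markov gap cannot be bounded in terms of the central charge and the number of intervals alone.

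\section{Time dependence of reflected entropy in the boundary state model} \label{sec-bdy}

In this section, we consider the state in Eq.~\eqref{eq-bdy}, where $\ket b$ is the Cardy state \cite{cardy} labeled by a primary $b$. We need one more standard fact \cite{fffs}. Up to a normalization fixed by the Euler number, the partition function on a surface $X$ with boundary is the overlap of the vector $F$ on the double of $X$ with the state of the connecting manifold. This manifold is $X\times[-1,1]$ with the intervals over $\partial X$ collapsed. It contains a Wilson loop $b$ along each boundary component.

The twist operators and their images are located at $e^{\kappa(x-t)}$ and $-e^{\kappa(x+t)}$. Thus, the vector on the double is the vector $F(w)$ of Sec.~(\ref{sec-main}), with $\chi_1=\chi_2$. The connecting manifold of the replica surface is a cover of a ball, branched along straight lines that join each operator to its image. This is the handlebody $Y_-$ evaluated at $t=0$. The Euler number and the number of boundaries are both proportional to $n$, so the normalization cancels in Eq.~\eqref{eq-replica}.

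Eq.~\eqref{eq-ratio} therefore continues to hold, with two changes. The strip $-$ is colored as at $t=0$, so that it has no beams. In addition, $S^3$ contains an unknotted Wilson loop $b$, which crosses the colored sphere at its two poles. For $b=0$ the loop is absent, and Eq.~\eqref{eq-final} applies as it stands to all regions.

For $b\ne0$, we restrict to the case in which $\Gamma$ is connected and has vertices. If the poles lie in the same face, the loop can be pulled away, and its contribution $d_b^{mn}$ cancels. Suppose instead that they lie in different faces. Two of the $f$ cuts that shorten the chain of balls are then crossed by Wilson lines, and the factor $\D^{f-1}$ becomes $\D^{f-1}/d_b$. The dependence on $m$ again cancels. Eq.~\eqref{eq-w-norm} is unchanged, because the final $S^3$ now contains an unknot $b$.

In Eq.~\eqref{eq-psi}, the network $G$ is now linked with the Wilson loop. We define $T_{\mathbf a}$ to be the evaluation of this link divided by $d_b$, so that $\psi_{\mathbf a}$ acquires a factor $d_b$. Then
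\begin{align}
\mathcal T_{n,m} \, = \, \big(\D^{v-f}d_b^2\big)^{n-1}\,\Theta_n \, , \qquad \Theta_n \, = \, d_b^2\,\D^{2-2f}\sum_{\mathbf a}\,\prod_e d_{a_e}\;\tr\big(T_{\mathbf a}^\dagger T_{\mathbf a}\big)^n \, .
\end{align}
In the mutual information, the only change comes from the two boundary circles of $A\cup B$ that separate the poles. Each is linked once with the Wilson loop, and contributes $(d_b/\D)^{1-n}$ instead of $\D^{n-1}$. Hence, $I^{(n)}$ shifts by $-2\log d_b$, which matches the prefactor in $\mathcal T_{n,m}$. It follows that Eq.~\eqref{eq-final} holds with the new $I^{(n)}$ and the new $\Theta_n$.

As an example, take the three intervals of Sec.~(\ref{sec-three}) at the times in Eq.~\eqref{eq-window}. Each interval is now joined to its image through the strip $-$. The three resulting discs touch pairwise in the strip $+$, and form a ring that winds once around the axis through the poles. The two discs of color $A$ merge. Therefore, $G$ has two vertices and two edges, and it forms a Hopf link with the loop $b$. Since the Hopf link evaluates to $S_{ab}/S_{00}$, we have $|T_a|=|S_{ab}|/(S_{00}d_ad_b)$. This gives
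\begin{align}
\Delta(A|B) \, = \, \frac{2c}{3}\log2 \, - \, \sum_a|S_{ab}|^2\,\log\left|\frac{S_{ab}\,S_{00}}{S_{0a}\,S_{0b}}\right|^2 \, .
\end{align}
The ratio inside the logarithm is the normalized monodromy of $a$ around $b$. The second term vanishes if $d_b=1$, but not in general. For the non-trivial Cardy state of the $(G_2)_1$ model, it equals $4\log\varphi/(1+\varphi^2)$, where $\varphi$ is the golden ratio. The Markov gap thus distinguishes initial states that have the same energy density.

\section{Discussion} \label{sec-disc}

We have determined the reflected entropy after a global quench in rational CFTs through the constant term, for any number of intervals. The quasi-particle picture gives the extensive term correctly. However, the state is not simply a collection of entangled pairs, since that would imply a vanishing Markov gap. Each end of a beam contributes $\frac c6\log2$ to the gap. In a non-Abelian theory, cycles of beams contribute a further term that depends on the fusion data.

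Two limitations remain. We have not treated the windows of width $\sim\beta$ in which two end points become connected by a quasi-particle pair. There the colored sphere develops a four-valent point, and a four-point block is needed in place of an OPE coefficient. Also, the von Neumann limit rests on the replica continuation. It would be valuable to derive Eq.~\eqref{eq-res-sr} directly from the local operator algebras.

The calculation in Sec.~(\ref{sec-top}) is purely three-dimensional. It therefore also predicts a non-zero topological Markov gap for the ground state of a non-Abelian phase on a sphere, when $A$ and $B$ alternate at least twice around a ring. Another natural direction is to consider theories that are current dominated but not rational \cite{hartman-2}, for which $\D$ is infinite. The growth of $\Delta_{\text{top}}$ with the level of $SU(2)_k$ suggests that the Markov gap of such theories need not stay bounded in the scaling limit.

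\end{document}
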